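\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Approximate mechanism design for \\ linear regression with distributed data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear regression with the absolute loss, where each of $n$ strategic agents controls the labels of $m$ public inputs in $\RR^d$. For $d=1$, Dekel, Fischer and Procaccia (SODA 2008) gave a strategyproof $3$-approximation. For $d\geq2$ and $m\geq3$, they conjectured that every strategyproof and surjective mechanism is dictatorial, which would rule out any approximation guarantee. We prove that, for $d\geq2$, a finite approximation ratio is achievable if and only if $m\leq2$, even by lotteries over strategyproof mechanisms. The dictatorship statement itself depends on the inputs. It fails on an open set of inputs, but it holds for eight explicit inputs in the plane, and with high probability for large random samples in every dimension $d\geq 2$. When all agents share the same $m\geq8$ inputs, the best ratio is exactly $2n-1$, and $3-2/n$ for lotteries.
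\end{abstract}

\section{Introduction}
A predictive model is often trained on data that belongs to several parties. The stores of a retail chain, for example, may each report their own demand figures, from which the chain fits a single forecast. Every store wants the forecast to be accurate on its own data, and may distort its figures to this end. The designer would like to remove this incentive, without payments and without losing much accuracy.

Dekel, Fischer and Procaccia~\cite{DFP} formalized this problem in a paper that preceded the agenda of \emph{approximate mechanism design without money}~\cite{PT}. They showed that minimizing the total absolute loss is \emph{strategyproof} when every agent holds one data point. For agents with many points, they found the optimal guarantee, a factor of $3$, for models with a single parameter. They left linear models with more parameters open, and made the following conjecture.
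\begin{quote}
\emph{For homogeneous linear functions on $\RR^d$ with $d\geq2$, and $m\geq3$ points per agent, every strategyproof and surjective mechanism is a dictatorship.}
\end{quote}
A dictatorship can be arbitrarily inaccurate, so the conjecture predicts that strategyproof approximation breaks down as soon as a model has two parameters.

An agent who holds many data points resembles a district that holds many voters. Filos-Ratsikas and Voudouris~\cite{FV} proved tight lower bounds for \emph{distributed facility location} on the line by means of districts that are almost tied between two locations. We use a similar construction to settle the approximation question for regression, and to show in which sense the conjecture is true.

\subsection{Our setting and contribution}
Each of $n\geq2$ agents has $m$ public inputs in $\RR^d$ and a private label for each of them. A mechanism collects the labels and returns a linear function. The cost of an agent is the total absolute error on her points, and the objective is the sum of the costs. We study deterministic strategyproof mechanisms and lotteries over them, which are called \emph{universally strategyproof}. For $d\geq2$ we prove the following (see also Table~\ref{tab}).
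\begin{itemize}
\item For $m\geq3$, no universally strategyproof mechanism has a finite approximation ratio, even with two agents. For $m\leq2$, a deterministic one has ratio at most $2n-1$.
\item Read as a claim about all inputs, the conjecture is false: it fails on an open set of inputs whenever $m\geq d$.
\item Its conclusion holds with probability tending to $1$ as $m$ grows, if the inputs are sampled from distributions that are spread over all directions. For a common centered Gaussian distribution, $m=O(d+\log n)$ suffices.
\item Its conclusion also holds, for every $n$, on eight explicit inputs in the plane shared by all agents. This gives the exact ratios for shared inputs and $m\geq8$.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
& Deterministic & Universally strategyproof\\
\midrule
Arbitrary inputs, $m=2$ & $\leq 2n-1$ & $\leq 2n-1$\\
Arbitrary inputs, $m\geq3$ & $\infty$ & $\infty$\\
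Shared inputs, $m\geq8$ & $2n-1$ & $3-2/n$\\
\bottomrule
\end{tabular}
\caption{The best approximation ratio, for all $n,d\geq2$. For $m=1$ it is $1$~\cite{DFP}. The upper bounds in the last row use the argument of~\cite{MPR}.}
\label{tab}
\end{table}

All our impossibility results rest on one construction. The districts of~\cite{FV} place a bare majority of their members at one location and the rest at another. The decision for such a district is forced in one instance and then carried to other instances, until it becomes costly. Likewise, we let an agent label a bare majority of her data according to a function $z$, and the rest according to a function $w$. In two or more dimensions this has an additional effect. Her favorite outcome is $z$, but the only outcomes she likes as much as $w$ lie in a thin neighborhood of the segment from $w$ to $z$. Strategyproofness then confines the outcome tightly enough to carry it between instances. We therefore do not need the two-step structure that is imposed on mechanisms in~\cite{FV}.

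\subsection{Related work}
Strategyproof regression has mostly been studied with one point per agent~\cite{PP,CPPS}. In that model, Huang et al.~\cite{HPMTC} recently showed that the best ratio for the least-squares objective is $d+1$. Agents or groups with several locations on a line or a tree appear in~\cite{PT,BFT,FV}, where constant ratios are achievable.

For classification with shared inputs, Meir, Procaccia and Rosenschein~\cite{MPR} analyzed fixed and random dictators, and Meir et al.~\cite{MAMR} proved that the ratio $3-2/n$ is optimal. The lower bounds in these papers embed voting over finitely many alternatives. In linear regression the costs are convex and every compromise between two outcomes is available, so a different argument is needed.

The closest results in terms of technique are dictatorship theorems for public goods. Border and Jordan~\cite{BJ} and Zhou~\cite{Zhou} allow all quadratic preferences, and hence arbitrarily thin level sets. Bordes, Laffond and Le Breton~\cite{BLL} and Tang, Yu and Zhao~\cite{TYZ} assume \emph{group} strategyproofness and a common strictly convex norm. None of these theorems applies to our agents, whose costs are polyhedral with finitely many fixed slopes. We do, however, borrow the option-set viewpoint of Barber\`a and Peleg~\cite{BP}. We also follow the outline of~\cite{TYZ}, which extends a local veto in small steps and then uses induction on the number of agents.

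\section{Preliminaries}
Agent $i$ has \emph{inputs} $x_{i1},\dots,x_{im}\in\RR^d$ and \emph{labels} $y_i\in\RR^m$. The inputs of all agents form the \emph{design}, which is public. It is \emph{shared} if all agents have the same inputs. An \emph{outcome} is a vector $a\in\RR^d$, representing the function $x\mapsto x\cdot a$. The cost of agent $i$ and the \emph{social cost} are
\[
c_i(a|y_i)=\sum_{j=1}^m|x_{ij}\cdot a-y_{ij}|
\qquad\text{and}\qquad
\SC(a|\yy)=\sum_{i=1}^n c_i(a|y_i).
\]
We drop the labels when they are clear. Let $N_i(h)=\sum_j|x_{ij}\cdot h|$. The design has \emph{full rank} if every $N_i$ is a norm. We write $[p]$ for the report $y_{ij}=x_{ij}\cdot p$, under which the cost of agent $i$ is $N_i(a-p)$.

\subsection{Mechanisms and their approximation ratio}
For a given design, a \emph{mechanism} $\M$ maps each profile of reports $\yy=(y_1,\dots,y_n)$ to an outcome. It is \emph{strategyproof} if
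\[
c_i(\M(\yy)|y_i)\leq c_i(\M(y_i',\yy_{-i})|y_i)\quad\text{for all } i,\ \yy,\ y_i'.
\]
It is \emph{dictatorial} if there is an agent whose reported cost is always minimized by the outcome. A \emph{universally strategyproof} mechanism draws a strategyproof mechanism at random, independently of the reports.

The \emph{ratio} on a design is the least $\alpha\in[1,\infty]$ such that the (expected) social cost is at most $\alpha\min_a\SC(a|\yy)$ for every $\yy$. For given $n$, $m$ and $d$ we take the supremum over designs, and the mechanism may depend on the design arbitrarily.

Lower bounds on the ratio extend to larger $d$ and $m$. We can append zero coordinates to the inputs and discard those coordinates of the outcome. We can also replace a labeled input $(x,y)$ by $k$ copies of $(x/k,y/k)$. Neither operation changes any cost, and both keep a shared design shared.

\subsection{Consequences of strategyproofness}
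The next two lemmas are of a standard kind (compare~\cite{FV,TYZ}) and are proved in the appendix.

\begin{lemma}\label{lem:basic}
Let $\M$ be strategyproof on a design of full rank.
\begin{itemize}
\item[(i)] If the outcome is $w$ and an agent switches to a report whose unique minimizer is $w$, then the outcome remains $w$.
\item[(ii)] If $\M$ is surjective and $z$ is the unique minimizer of every report, then the outcome is $z$.
\item[(iii)] Fix the reports outside a set $S$ of agents, and suppose that the outcome is $h$ when all of $S$ report $[h]$. Then the outcome $z$ when all of $S$ report $[p]$ satisfies $\|z-p\|_2\leq K\|h-p\|_2$, where $K$ depends only on the design.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:onto}
If a universally strategyproof mechanism has finite ratio on a design of full rank, then the mechanism it draws is almost surely surjective.
\end{lemma}

\subsection{Split reports}
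Partition the inputs of agent $i$ into a \emph{major} and a \emph{minor} part, and write $N_i=A_i+B_i$ for the corresponding sums. We call the partition a \emph{split} if $A_i(h)>B_i(h)$ for all $h\neq0$; in this case $N_i$ is a norm. The \emph{split report} $[z|w]$ labels the major part according to $z$ and the minor part according to $w$. Its cost is
\[
A_i(a-z)+B_i(a-w).
\]
By the triangle inequality, the cost at $a$ exceeds the cost at $z$ by at least $A_i(a-z)-B_i(a-z)$. Hence $z$ is the unique minimizer.

\begin{lemma}\label{lem:split}
Suppose that every agent has a split, and that $\M$ is strategyproof and surjective. Let $w=\M([p_1],\dots,[p_n])$ and $z\neq w$. Then there are an agent $i$ and an outcome $a\neq w$ such that
\[
A_i(a-z)+B_i(a-w)\leq A_i(w-z)
\qquad\text{and}\qquad
N_i(a-p_i)\geq N_i(w-p_i).
\]
\end{lemma}
\begin{proof}
Switch the agents to $[z|w]$ one at a time. By Lemma~\ref{lem:basic}(ii) the final outcome is $z$. Consider the first switch, by agent $i$, that changes the outcome from $w$ to some $a$. The first inequality is strategyproofness for the true labels $[z|w]$, and the second is strategyproofness for the true labels $[p_i]$.
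\end{proof}

\section{Mechanisms}
We start with the positive results, which use interpolation and dictatorship.

\subsection{Interpolation}
Choose, among all the inputs, a basis $\B$ of their span, and write every input as $x=\sum_{b\in\B}\lambda_b(x)\,b$. Each element of $\B$ is a particular data point of a particular agent. The mechanism \textsc{Interpolate}$(\B)$ returns the unique vector in the span that fits the reported labels of $\B$ exactly.

\begin{lemma}\label{lem:interp}
Suppose that, for every $b\in\B$, the sum of $|\lambda_b(x)|$ over the non-basis inputs $x$ of the owner of $b$ is at most $1$. Then \textsc{Interpolate}$(\B)$ is strategyproof.
\end{lemma}
\begin{proof}
Suppose that an agent shifts the label of each of her basis inputs $b$ by $t_b$. Her loss on these inputs rises from $0$ to $\sum_b|t_b|$. The prediction at any other input $x$ changes by $\sum_b\lambda_b(x)t_b$, so her remaining loss falls by at most $\sum_b|t_b|$.
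\end{proof}

For two points per agent we use the classical choice of a basis of maximum volume (see, e.g.,~\cite{AK}).

\begin{theorem}\label{thm:two}
For $m\leq2$ there is a strategyproof mechanism with ratio at most $2n-1$.
\end{theorem}
\begin{proof}
We may assume that some input is nonzero. Let $\B$ span a parallelepiped of maximum volume. By Cramer's rule, $|\lambda_b(x)|\leq1$ for all $b$ and $x$. The owner of a basis input has at most one other input, so Lemma~\ref{lem:interp} applies.

Let $a$ be the outcome, let $o$ be optimal, and let $R=\sum_{b\in\B}|b\cdot(a-o)|$. This is the loss of $o$ on $\B$, so $R\leq\SC(o)$. Each of the at most $2n-1$ other inputs satisfies $|x\cdot(a-o)|\leq R$. Therefore
\[
\SC(a)\leq\SC(o)-R+(2n-1)R\leq(2n-1)\SC(o).\qedhere
\]
\end{proof}

Interpolation also shows that the conjecture needs an assumption on the inputs.

\begin{theorem}\label{thm:counter}
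For all $n,d\geq2$ and $m\geq d$, there is a nonempty open set of designs that admit a strategyproof, surjective and non-dictatorial mechanism.
\end{theorem}
\begin{proof}
Require that one input of agent $1$ and $d-1$ inputs of agent $2$ form a basis $\B$ of $\RR^d$, and that $0<|\lambda_b(x)|<1/m$ for every $b\in\B$ and every other input $x$. Then \textsc{Interpolate}$(\B)$ is surjective, and it is strategyproof by Lemma~\ref{lem:interp}. Given an agent $i$, set all labels to zero except that of one basis input that she does not own. Her minimum cost is zero, but the outcome errs on each of her non-basis inputs, and she has at least one. So she is not a dictator.
\end{proof}

\subsection{Dictatorship with shared inputs}
The argument of~\cite{MPR} for classification applies to regression as well.

\begin{theorem}\label{thm:upper}
On a shared design, a fixed dictator has ratio at most $2n-1$, and a uniformly random dictator has ratio at most $3-2/n$.
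\end{theorem}
\begin{proof}
Let $w$ minimize $c_i$, and let $o$ be optimal. For $j\neq i$,
\[
c_j(w)-c_j(o)\leq N_j(w-o)=N_i(w-o)\leq c_i(w)+c_i(o)\leq2c_i(o).
\]
Thus $\SC(w)\leq\SC(o)+2(n-1)c_i(o)$. The first bound follows from $c_i(o)\leq\SC(o)$, and the second by averaging over $i$.
\end{proof}

\section{A lower bound for three points per agent}\label{sec:three}
We now show that Theorem~\ref{thm:two} has no analogue for $m=3$. Let $L$ be a positive integer and $\eps=1/(112L)$. Consider two agents with the inputs
\[
\text{agent 1: }\ (L+\eps,0),\ (L,0),\ (1,-1);
\qquad
\text{agent 2: }\ (0,L+\eps),\ (0,L),\ (1,-1).
\]
Then $N_i(h)=(2L+\eps)|h_i|+|h_1-h_2|$. Each agent has a split whose minor part is her second input. Define
\[
p=(0,0),\qquad r=(1,1),\qquad r'=(4,4),\qquad q=(5,5).
\]
On reports of the form $[\,\cdot\,]$, an accurate mechanism must essentially let agent $i$ choose coordinate $i$. The next lemma shows that this cannot be granted to both agents.

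\begin{lemma}\label{lem:three}
Let $\M$ be strategyproof and surjective on this design. Then agent $1$ has cost at least $L$ on the profile $([p],[r])$, or agent $2$ has cost at least $L$ on the profile $([r'],[q])$.
\end{lemma}
\begin{proof}
We follow the outcome through four instances.

\medskip\noindent
\textbf{Instance $\I_1=([p|q],[q|p])$:} Up to additive constants, the costs of the two agents are
\begin{align*}
u(a)&=\eps|a_1|+2L\,\dist(a_1,[0,5])+|a_1-a_2|,\\
v(a)&=\eps|a_2-5|+2L\,\dist(a_2,[0,5])+|a_1-a_2|.
\end{align*}
By the triangle inequality, $u+v\geq5\eps$ everywhere. The map $a\mapsto(5-a_2,5-a_1)$ exchanges the two agents, $p$ with $q$, and $r$ with $r'$. We may therefore assume that $u(\M(\I_1))\geq5\eps/2$, and prove the first alternative.

\medskip\noindent
\textbf{Instance $\I_2=([p],[q|p])$:} Let $w$ be the outcome. Agent $1$ can obtain $w$ from $\I_1$, so $u(w)\geq5\eps/2$. Agent $2$ can obtain $p$ from $\I_2$ by reporting $[p]$, so $v(w)\leq v(p)=5\eps$. Hence
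\[
0\leq w_2\leq10\qquad\text{and}\qquad|w_1-w_2|\leq\eps\min\{5,w_2\}.
\]
If $w_2<1$, then $0\leq w_1\leq1+\eps$ and $u(w)\leq\eps(2+\eps)<5\eps/2$, a contradiction. Thus $1\leq w_2\leq10$.

\medskip\noindent
\textbf{Instance $\I_3=([p],[r|w])$:} Let $b$ be the outcome. Up to a constant, the cost of agent $2$ is
\[
v'(a)=\eps|a_2-1|+2L\,\dist(a_2,[1,w_2])+|a_1-a_2|.
\]
She can obtain $w$, so $v'(b)\leq v'(w)\leq14\eps$. This gives $b_2\geq1-7\eps$ and $|b_1-b_2|\leq14\eps$. By Lemma~\ref{lem:basic}(ii), agent $1$ can obtain $r$ by reporting $[r]$. So $N_1(b)\leq N_1(r)=2L+\eps$, and hence $b_1\leq1$. It follows that $|b_2-1|\leq14\eps$, and
\[
N_2(b-r)\leq14\eps(2L+\eps+1)\leq56L\eps=1/2.
\]

\medskip\noindent
\textbf{Instance $\I_4=([p],[r])$:} Let $s$ be the outcome. Agent $2$ can obtain $b$, so
\[
|s_1-1|\leq N_2(s-r)\leq N_2(b-r)\leq1/2.
\]
The cost of agent $1$ is therefore $N_1(s)\geq2L|s_1|\geq L$.
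\end{proof}

The two profiles in the lemma do not depend on the mechanism, which lets us handle lotteries.

\begin{theorem}\label{thm:three}
For all $n,d\geq2$ and $m\geq3$, no universally strategyproof mechanism has a finite approximation ratio.
\end{theorem}
\begin{proof}
It suffices to take $d=2$ and $m=3$. Give agents $3,\dots,n$ the inputs of agent $2$. Suppose that the ratio on this design is finite. By Lemma~\ref{lem:onto}, the drawn mechanism $\M$ is almost surely surjective.

Let $\M'(y_1,y_2)=\M(y_1,y_2,\dots,y_2)$. It is surjective by Lemma~\ref{lem:basic}(ii). It is also strategyproof, because switching agents $2,\dots,n$ from $y_2'$ to $y_2$ one at a time never increases $c_2(\cdot|y_2)$. By Lemma~\ref{lem:three}, on one of two fixed profiles the social cost is at least $L$ with probability at least $1/2$. The outcome $(0,1)$ has social cost $n$ on the first profile, and so does $(4,5)$ on the second. The ratio is thus at least $L/(2n)$, and $L$ is arbitrary.
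\end{proof}

\section{Dictatorship theorems}
We next identify designs on which the conclusion of the conjecture holds. Section~\ref{sec:induction} reduces this to one property of a mechanism, which we verify for shared inputs in Section~\ref{sec:shared} and for sampled inputs in Section~\ref{sec:sampled}.

\subsection{An induction on the number of agents}\label{sec:induction}
For a mechanism $\M$ with at least two agents, let
\[
F_w(q)=\M([w],\dots,[w],[q]).
\]
We call $\M$ \emph{rigid} if, whenever $F_w(q)=w$ for one $q\neq w$, we have $F_w(q)=w$ for all $q$. Translating all reports and outcomes preserves strategyproofness and surjectivity, so we may take $w=0$ when we prove rigidity.

\begin{lemma}\label{lem:induction}
Consider a design of full rank. Suppose that, for each $2\leq k\leq n$, every strategyproof and surjective mechanism for the first $k$ agents is rigid. Then every strategyproof and surjective mechanism for all $n$ agents is dictatorial.
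\end{lemma}
\begin{proof}
We use induction on $n$. A single agent can obtain every outcome, so she is a dictator. For $n\geq2$, let
\[
H=\{w: F_w(q)=w\text{ for all }q\}.
\]
This set is closed by Lemma~\ref{lem:basic}(iii). If $\M(\yy_{-n},[q])=z$, then $F_z(q)=z$ by Lemma~\ref{lem:basic}(i). Rigidity therefore gives
\begin{equation}\label{eq:range}
\M(\yy_{-n},[q])\in H\cup\{q\}\quad\text{for all }\yy_{-n}\text{ and }q.
\end{equation}

We claim that $H$ is empty or all of $\RR^d$. Otherwise, take $q\notin H$ and let $h\in H$ minimize $N_n(h-q)$. Let $p\neq h$ lie on the segment from $q$ to $h$. Since $F_p(p)=p$, strategyproofness gives
\[
N_n(F_p(q)-q)\leq N_n(p-q)<N_n(h-q).
\]
So $F_p(q)\notin H$, and $F_p(q)=q$ by~\eqref{eq:range}. But $F_p(q)\to h$ as $p\to h$, by Lemma~\ref{lem:basic}(iii). This contradiction proves the claim.

If $H$ is empty, then agent $n$ can always obtain any outcome by~\eqref{eq:range}, so she is a dictator.

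Suppose that $H=\RR^d$, and fix any report $y_n$. If $\M([w],\dots,[w],y_n)=z$, then $F_w(z)=z$ by Lemma~\ref{lem:basic}(i), and so $z=w$. Thus $\M(\cdot,y_n)$ is surjective, and by induction it has a dictator $i(y_n)$. Assume that $i(y_n')\neq i(y_n)$ for some $y_n'$. Let $i(y_n')$ report $[a]$ and $i(y_n)$ report $[b]$, where $a$ minimizes $c_n(\cdot|y_n)$ and $b$ does not. Then agent $n$ gains by reporting $y_n'$ in place of $y_n$. Hence the dictator is the same for all $y_n$.
\end{proof}

\subsection{Shared inputs}\label{sec:shared}
Let $e_j=(\cos\frac{j\pi}{4},\sin\frac{j\pi}{4})$ for $j=0,1,2,3$, and let $0<\gamma\leq1/6$. In the \emph{octagonal design}, every agent has the eight inputs $e_j$ and $(1-\gamma)e_j$. With $\nu(h)=\sum_j|e_j\cdot h|$, she has the split $A_i=\nu$, $B_i=(1-\gamma)\nu$.

We call the vectors $\pm e_j$, and the rays from the origin through them, \emph{principal}. The unit ball of $\nu$ is a regular octagon with its vertices on the principal rays. For orthogonal principal vectors $e,e'$ and $\rho=1+\sqrt2$,
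\begin{equation}\label{eq:oct}
\nu(se+te')=|s|+|t|+\sqrt2\max\{|s|,|t|\}\geq\rho|s|+|t|.
\end{equation}

\begin{lemma}\label{lem:segment}
Let $\M$ be strategyproof and surjective on the octagonal design. If $q\neq0$ lies on a principal ray, then $F_0(q)$ lies on the segment from $0$ to $q$.
\end{lemma}
\begin{proof}
Suppose that $w=F_0(q)$ is not on the segment, and let $\ell$ be the line through $0$ and $q$. If $w\notin\ell$, let $e$ be the principal vector orthogonal to $\ell$ that points from $w$ towards $\ell$. Otherwise, let $e$ be the principal vector that points from $w$ towards the segment. By the equality in~\eqref{eq:oct}, there is $\lambda>0$ such that
\[
\nu(w+se-p)\leq\nu(w-p)-s\quad\text{for }0\leq s\leq2\lambda\text{ and }p\in\{0,q\}.
\]
Apply Lemma~\ref{lem:split} with $z=w+\lambda e$, and write the resulting outcome as $a=w+se+te'$, where $e'$ is principal and orthogonal to $e$. The first inequality of that lemma and~\eqref{eq:oct} give
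\[
\rho|\lambda-s|+|t|+(1-\gamma)\rho|s|\leq\rho\lambda.
\]
Hence $0\leq s\leq2\lambda$ and $|t|\leq\gamma\rho s$. Since $a\neq w$, we have $s>0$. As $\gamma\rho^2<1$, for both $p\in\{0,q\}$,
\[
\nu(a-p)\leq\nu(w-p)-s+\rho|t|<\nu(w-p).
\]
This contradicts the second inequality of Lemma~\ref{lem:split}.
\end{proof}

\begin{theorem}\label{thm:oct}
On the octagonal design, with any number of agents, every strategyproof and surjective mechanism is dictatorial.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:induction} it suffices to prove rigidity. Let $Q=\{q\neq0:F_0(q)=0\}$ be nonempty, and let $D(q)=\{a:\nu(a-q)<\nu(q)\}$. For $q\in Q$, strategyproofness implies that $F_0$ takes no value in $D(q)$. If $q'\in D(q)$, then $D(q)$ contains the whole segment from $0$ to $q'$, except for $0$. By Lemma~\ref{lem:segment}, every point of $D(q)$ on a principal ray therefore belongs to $Q$.

The set $D(q)$ is an open regular octagon with $0$ on its boundary. Its angles are $135^\circ$, so it meets a principal ray. Thus $Q$ contains a point $q$ of a principal ray. For such a point, $0$ is a vertex of $D(q)$. The octagon then contains the open segment from $0$ to $2q$, and an initial piece of every ray that makes an angle below $67.5^\circ$ with $q$. By repetition, $Q$ contains the whole open ray through $q$, then the two neighboring principal rays, and so all eight.

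Finally, any $a\neq0$ makes an angle of at most $22.5^\circ$ with some principal vector $e$. So $a\in D(\lambda e)$ for large $\lambda$, and $a$ is not a value of $F_0$.
\end{proof}

This shows that the bounds of Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}\label{thm:shared}
For shared designs with $n,d\geq2$ and $m\geq8$, the best ratio is $2n-1$ for deterministic strategyproof mechanisms, and $3-2/n$ for universally strategyproof mechanisms.
\end{theorem}
\begin{proof}
Consider a mechanism with finite ratio on the octagonal design. By Lemma~\ref{lem:onto} and Theorem~\ref{thm:oct}, it is almost surely dictatorial. Some agent $i$ is the dictator with probability at least $1/n$, and with probability $1$ in the deterministic case.

Take $z,w$ with $\nu(z-w)=1$. Let agent $i$ report $[z|w]$ and all others report $[w]$. Then $\SC(w)=1$, while
\[
\SC(z)=(1-\gamma)+(n-1)(2-\gamma)=2n-1-n\gamma.
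\]
The outcome is $z$ if $i$ is the dictator, and $w$ otherwise. The two ratios are thus at least $2n-1-n\gamma$ and $3-2/n-\gamma$. Let $\gamma\to0$.
\end{proof}

\subsection{Sampled inputs}\label{sec:sampled}
We now allow different inputs for different agents, and any $d\geq2$. Call a norm $\nu$ \emph{round} if it is strictly convex and differentiable away from $0$. By compactness both properties hold uniformly. That is, for every $\eta>0$ there is $\delta>0$ such that
\begin{itemize}
\item[(U1)] if $\nu(a)=\nu(b)=1$ and $\nu(a+b)\geq2-\delta$, then $\nu(a-b)\leq\eta$;
\item[(U2)] if $\nu(h)\leq\delta\nu(a)$, then $\nu(a+h)+\nu(a-h)\leq2\nu(a)+\eta\,\nu(h)$.
\end{itemize}
Fix round norms $\nu_1,\dots,\nu_n$. For $0<\gamma\leq1/2$, a design is \emph{$\gamma$-balanced} if every agent $i$ has a split and a scale $s_i>0$ such that
\[
(1-\gamma)\nu_i(h)\leq s_iB_i(h)<s_iA_i(h)\leq\nu_i(h)\quad\text{for all }h\neq0.
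\]
Rescaling an agent's cost does not affect her incentives, so we assume that $s_i=2$. Then $(1-\gamma)\nu_i\leq N_i\leq\nu_i$. Define
\[
\kappa=2\max_{i,j}\max_{h\neq0}\frac{\nu_i(h)}{\nu_j(h)}
\qquad\text{and}\qquad
\beta=\frac1{4\kappa^2},
\]
so that $N_i\leq\kappa N_j$ for all $i,j$. In the next three lemmas, $\M$ is strategyproof and surjective on a $\gamma$-balanced design. We take $\gamma$ sufficiently small in terms of $\kappa$ and the constants in (U1) and (U2) only.

The first lemma says that the outcome is approximately Pareto optimal at every scale.

\begin{lemma}\label{lem:pareto}
Let $w=\M([p_1],\dots,[p_n])$. There is no $z\neq w$ such that
\[
N_i(z-p_i)\leq N_i(w-p_i)-\tfrac\beta2N_i(z-w)\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Suppose that $z$ exists, and take $i$ and $a$ from Lemma~\ref{lem:split}. We drop the index $i$. The inequalities involved are invariant under translation and scaling, so assume that $w=0$ and $\nu(z)=1$. Then $a\neq0$ and
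\[
A(z-a)+B(a)\leq A(z).
\]
Let $g$ be a linear functional with $g\leq2A$ and $g(z)=2A(z)\geq1-\gamma$. Since $2A(z-a)\geq2A(z)-g(a)$, we obtain $g(a)\geq2B(a)\geq(1-\gamma)\nu(a)$. So $\hat a=a/\nu(a)$ satisfies
\[
\nu(\hat a+z)\geq g(\hat a+z)\geq2-2\gamma.
\]
Moreover, $(1-\gamma)\nu(a)\leq2B(a)\leq2A(z)\leq1$. Let $t=\min\{1,\nu(a)\}$ and $b=a/t$. Then $\nu(b-\hat a)\leq\gamma/(1-\gamma)$. Together with (U1), for small $\gamma$ this gives
\[
N(b-z)\leq\nu(b-z)<\beta/4\leq\tfrac\beta2N(z).
\]
Hence $N(b-p)\leq N(z-p)+N(b-z)<N(p)$. Since $a=tb$ with $0<t\leq1$, convexity gives $N(a-p)<N(p)$. This contradicts Lemma~\ref{lem:split}.
\end{proof}

Consequently, if the last agent moves the outcome at all, she gains in proportion to the distance.

\begin{lemma}\label{lem:gain}
If $z=F_0(q)$, then $N_n(q-z)\leq N_n(q)-\beta N_n(z)$.
\end{lemma}
\begin{proof}
Suppose not, and let $r=N_n(z)$, which is then positive. Agent $n$ can obtain $0$, so $N_n(q-z)\leq N_n(q)$ and $r\leq2N_n(q)$. We can therefore choose $z'$ on the segment from $0$ to $q$ with $N_n(z')=2\beta r$. Note that $z'\neq z$.

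Compare $z'$ with $z$. The cost of agent $n$ at $z'$ is $N_n(q)-2\beta r$, so she gains more than $\beta r\geq\frac\beta2N_n(z-z')$. Every other agent $i$ has $N_i(z')\leq2\beta\kappa^2N_i(z)=N_i(z)/2$, so she gains at least $N_i(z)/2\geq N_i(z-z')/3$. This contradicts Lemma~\ref{lem:pareto}.
\end{proof}

\begin{lemma}\label{lem:rigid}
The mechanism $\M$ is rigid.
\end{lemma}
\begin{proof}
Write $N=N_n$. Choose $\tau>0$ so that (U2) holds for $\nu_n$ with $\eta=\beta/8$ and $\delta=2\tau$. For small $\gamma$, whenever $N(a)=1$ and $N(h)=\tau$,
\begin{equation}\label{eq:smooth}
N(a+h)+N(a-h)\leq\frac2{1-\gamma}+\frac{\beta\tau}4\leq2+\frac{\beta\tau}2.
\end{equation}
Let $\sigma=\beta\tau/8$. We claim that if $q\neq0$, $F_0(q)=0$ and $N(q'-q)\leq\sigma N(q)$, then $F_0(q')=0$.

Suppose that $z=F_0(q')\neq0$. We will derive $N(q-z)<N(q)$, which means that agent $n$ gains by reporting $[q']$ in place of $[q]$. Lemma~\ref{lem:gain} gives $N(q'-z)\leq N(q')-\beta N(z)$. By homogeneity, assume that $N(q)=1$.
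\begin{itemize}
\item If $N(z)\geq\tau$, then $N(q-z)\leq N(q'-z)+\sigma\leq1+2\sigma-\beta\tau<1$.
\item If $N(z)<\tau$, let $h=\tau z/N(z)$. The convex function $t\mapsto N(q'+tz)$ increases by at least $\beta N(z)$ on $[-1,0]$. So $N(q'+h)\geq N(q')+\beta\tau$, and
\[
N(q+h)\geq1-2\sigma+\beta\tau=1+3\beta\tau/4.
\]
By~\eqref{eq:smooth}, $N(q-h)<1$. Since $z$ lies strictly between $0$ and $h$, convexity gives $N(q-z)<1$.
\end{itemize}
This proves the claim. It follows that $\{q\neq0:F_0(q)=0\}$ is both open and closed in $\RR^d\setminus\{0\}$. The latter is connected because $d\geq2$, so $\M$ is rigid.
\end{proof}

The same argument applies to the first $k$ agents, for every $k\geq2$. By Lemma~\ref{lem:induction}, balanced designs thus admit only dictatorial mechanisms among those that are strategyproof and surjective. It remains to show that samples are balanced.

Call a distribution on $\RR^d$ \emph{spread} if it has a finite first moment, gives zero mass to every hyperplane through $0$, and gives positive mass to $U\cup(-U)$ for every nonempty open cone $U$. Nondegenerate Gaussians are spread. So is the law of $(1,\xi)$, where $\xi$ has a positive density and a finite first moment; this covers regression with an intercept.

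\begin{theorem}\label{thm:sampled}
Let $d\geq2$, and let the $m$ inputs of each agent $i$ be drawn independently from a spread distribution $\mu_i$. With probability tending to $1$ as $m\to\infty$, every strategyproof and surjective mechanism for the resulting design is dictatorial. If all $\mu_i$ equal the same centered nondegenerate Gaussian, this probability is at least $1-4ne^{-m/C}$ whenever $m\geq Cd$, where $C$ is an absolute constant.
\end{theorem}
\begin{proof}
Let $\nu_i(h)=\mathbb E_{x\sim\mu_i}|x\cdot h|$. Since hyperplanes through $0$ have zero mass, this is a norm, and it is differentiable away from $0$ by dominated convergence. For linearly independent $h$ and $h'$, the products $x\cdot h$ and $x\cdot h'$ have opposite signs with positive probability. So $\nu_i(h+h')<\nu_i(h)+\nu_i(h')$, and $\nu_i$ is round. Fix $\gamma$ small enough for these norms.

Let the first $m_A=\lceil(1/2+\gamma/8)m\rceil$ inputs of each agent be major, and the other $m_B=m-m_A$ minor. The ratio $m_B/m_A$ tends to $(4-\gamma)/(4+\gamma)$, which lies strictly between $1-\gamma$ and $1$. Hence there are $\delta>0$ and $m_0$, depending only on $\gamma$, such that for $m\geq m_0$,
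\[
(1-\gamma)(1+\delta)m_A\leq(1-\delta)m_B
\qquad\text{and}\qquad
(1+\delta)m_B<(1-\delta)m_A.
\]
Suppose that, for every $i$, both $A_i/m_A$ and $B_i/m_B$ lie between $(1-\delta)\nu_i$ and $(1+\delta)\nu_i$. Then the design is $\gamma$-balanced, with $s_i=1/((1+\delta)m_A)$. This event has probability tending to $1$. Indeed, the law of large numbers applies on a finite net of the unit sphere, and the Lipschitz constant of each average is at most the corresponding sample mean of $\|x\|_2$.

In the Gaussian case, change coordinates so that the covariance is the identity. Then $\nu_i=\sqrt{2/\pi}\,\|\cdot\|_2$, so $\gamma$, $\delta$ and $m_0$ are absolute constants. For $k$ independent standard Gaussian vectors and $t>0$, Plan and Vershynin~\cite[Lemma 2.1]{PV} show that
\[
\Pr\left[\sup_{\|h\|_2=1}\Big|\frac1k\sum_{j=1}^k|x_j\cdot h|-\sqrt{2/\pi}\Big|>4\sqrt{d/k}+t\right]\leq2e^{-kt^2/2}.
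\]
For large $C$ and $m\geq Cd$, each of the $2n$ parts has size $k\geq m/4$ and satisfies $4\sqrt{d/k}\leq\delta/4$. Take $t=\delta/4$ and apply a union bound.
\end{proof}

\section{Extensions and open problems}

\subsection{Fitting a line}
The inputs in Section~\ref{sec:three} have very different lengths, but repeated points can play the same role. Consider fitting an affine function $f$ of one real variable, and put $a_1=f(0)$ and $a_2=-f(1)$, so that $a_1-a_2=2f(1/2)$. Give agent $1$ two blocks of $112L^2+1$ and $112L^2$ points at $0$, and a block of $224L$ points at $1/2$. Give agent $2$ the same blocks, with $1$ in place of $0$.

For labels that are constant on each block, the costs are exactly $112L$ times those of Section~\ref{sec:three}. Every universally strategyproof mechanism therefore has ratio at least $L/4=\Omega(\sqrt m)$, even with two agents and features in $\{0,1/2,1\}$.

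\subsection{Other directions}
We have not determined the least $m$ for which some design in the plane forces a dictatorship for every $n$; Theorem~\ref{thm:oct} shows that it is at most $8$. The best ratio for $m=2$ also remains open. Finally, our lower bounds do not cover mechanisms that are strategyproof only in expectation, and we do not know whether these can achieve a finite ratio for $m\geq3$.

\appendix
\section{Omitted proofs}

\subsection*{Proof of Lemma~\ref{lem:basic}}
For (i), regard the new report as the agent's true labels. She can obtain her unique minimizer $w$ with her old report, so the truthful outcome must be $w$.

For (ii), start from any profile with outcome $z$, and apply (i) to each agent in turn.

For (iii), switch the agents of $S$ from $[h]$ to $[p]$ one at a time. If the switch of agent $i$ changes the outcome from $a$ to $a'$, then $N_i(a'-p)\leq N_i(a-p)$. Hence $\|a'-p\|_2\leq K_i\|a-p\|_2$, where $K_i\geq1$ is the ratio of the maximum to the minimum of $N_i$ on the Euclidean unit sphere. Take $K=\prod_iK_i$. \hfill$\qed$

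\subsection*{Proof of Lemma~\ref{lem:onto}}
If all agents report $[h]$, then $h$ has social cost zero and every other outcome has positive social cost. A finite ratio thus forces the outcome $h$ almost surely. By countability, almost surely this holds for all $h\in\mathbb Q^d$ at once. Lemma~\ref{lem:basic}(iii), with $S$ the set of all agents and rational $h\to p$, then gives $\M([p],\dots,[p])=p$ for every $p\in\RR^d$. \hfill$\qed$

\end{document}
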